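# Ordering in magnetic films with surface anisotropy for a finite number of spin components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface anisotropy is studied for the three-dimensional classical ferromagnet with a finite number $D$ of spin components. For $D=\infty$, any easy-axis anisotropy $\eta'_s$ is known to order the surface above the bulk Curie temperature. This fails at order $1/D$. Weak anisotropy becomes irrelevant, with the exponent $y=8/(3D)$, and the surface transition acquires a threshold, $\eta'_{s,c}\approx0.83/D$ on the simple cubic lattice. The exponents at the threshold are calculated. For an $M$-dimensional easy subspace with $M$ close to $D/2$, the flow of the anisotropy is found at arbitrary strength, and a threshold exists for $M<D/2+2$. Below the threshold, a uniaxial film of $N$ layers has $T_c^{\rm bulk}-T_c(N)\propto(\ln N/N)^{1/\nu_b}$, with a universal amplitude.

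## 1. Introduction

According to finite-size scaling, the Curie temperature of a thick film is shifted by an amount proportional to $N^{-1/\nu_b}$, where $\nu_b$ is the bulk correlation-length exponent [1]. Garanin [2] showed that this law fails when the anisotropy resides only at the surfaces. For the $D=\infty$ model on the simple cubic lattice he found

$$\theta_c^{-1}(N)-\theta_{c,\rm bulk}^{-1}\simeq\frac{3}{2\pi N}\ln\frac1{4c_3^2\eta'_s}.\tag{1.1}$$

Here $\theta$ is the temperature in units of the mean-field Curie temperature, and $c_3\approx1.36$ was fitted to numerical data. Equation (1.1) holds below a critical anisotropy proportional to $1/\ln N$, so a semi-infinite sample has a surface transition for every $\eta'_s>0$. He suggested that finite $D$ might require a finite anisotropy, and left open both its value and the analogue of Eq. (1.1).

The isotropic $D=\infty$ film has since been analysed in detail [3–5]. For finite $D$, the end point of a surface transition line driven by anisotropy is the anisotropic special transition, treated near four dimensions by Diehl and Eisenriegler [6]. To our knowledge, Ref. [7] considers it in the $1/D$ expansion above three dimensions, where it already exists for $D=\infty$. We could not consult that paper, and its exponents may overlap with Eq. (4.4) in the limit $d\to3$. Surface defects that break the spin symmetry are discussed in Ref. [8].

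In three dimensions, Metlitski [9] found that an isotropic surface can have logarithmically decaying correlations, but not at large $D$. The work closest in method to ours is the $1/D$ analysis of an isotropic defect plane by Krishnan and Metlitski [10].

The purpose of this paper is to answer both questions of Ref. [2]. For an easy subspace of dimension $M$, with $M/D<1/2$ fixed, the critical anisotropy is

$$\eta'_{s,c}=\frac{2}{3A(D-2M)}\,[1+O(1/D)],\qquad A=\frac{e\,c_3^2}{2\pi}\approx0.80 .\tag{1.2}$$

Below it, a thick uniaxial film orders when

$$\frac{4\pi N\Upsilon(T_c)}{(D-2)\,T_c}=y\ln N+\Big(\frac4{D-2}-y\Big)\ln\ln N+O(1),\tag{1.3}$$

where $\Upsilon$ is the bulk helicity modulus and $y=8/(3D)+O(D^{-2})$. The form of Eq. (1.3) does not rely on large $D$, and holds for every $D\ge3$ with $y>0$. The derivations use the $1/D$ expansion and the renormalization group in the standard way; they are not mathematical proofs.

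The paper is organized as follows. In Sec. 2 the exponent $y$ and the flow of a weak anisotropy are derived. Films are treated in Sec. 3. In Sec. 4 the surface transition is located and the flow is extended to arbitrary anisotropy. Section 5 discusses the range of validity.

## 2. Basic equations and their solution

The Hamiltonian of unit $D$-component spins on the simple cubic lattice with (001) surfaces is

$$\mathcal H=-J\sum_{\langle ij\rangle}\mathbf m_i\cdot\mathbf m_j+J\eta'_s\sum_{\langle ij\rangle\in\rm surfaces}\ \sum_{\alpha>M}m_{\alpha i}m_{\alpha j}.\tag{2.1}$$

The first $M$ components are easy and the others hard. The model of Ref. [2] has $M=1$. We set $\phi=(J/T)^{1/2}\mathbf m$ and $\theta=DT/6J$.

For $D=\infty$ and $\eta'_s=0$ each component is Gaussian. Its propagator $G_{nn'}(q)$ between layers $n$ and $n'$ is the Green function of a Schrödinger operator, whose potential $V_n$ is fixed by

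$$\int\frac{d^2q}{(2\pi)^2}\,G_{nn}(q)=\frac1{6\theta}.\tag{2.2}$$

In the critical half-space, at depths $z\gg1$, one has $V=-1/4z^2$ and $G=\sqrt{zz'}I_0(qz_<)K_0(qz_>)$ [11]. The surface field $\hat\phi=\lim_{z\to0}z^{-1/2}\phi$ therefore has the correlation function $\delta_{\alpha\beta}/2\pi r^2$. At long distances the lattice field in the first layer equals $A^{1/2}\hat\phi$, where $A$ is defined by

$$G_{11}(q)\simeq A\ln(1/q),\qquad q\to0.\tag{2.3}$$

This is the only lattice constant needed for Eq. (1.2).

For finite $D$ the potential fluctuates, and the action is $\frac12\int[(\nabla\phi)^2+V\phi^2]$. It is convenient to pass to hyperbolic space, with the metric $(d\mathbf r^2+dz^2)/z^2$ [12]. With $\phi=z^{-1/2}\varphi$ and $V=(s-\frac14)/z^2$, the action becomes $\frac12\int\varphi(-\nabla^2-1+s)\varphi$. Since the critical bulk theory is Weyl covariant, we use a covariant cutoff. Power divergences shift $T_c^{\rm bulk}$ and are dropped.

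For constant $s=\mu^2$ the propagator at geodesic distance $R$ is

$$G_\mu(R)=\frac{e^{-\mu R}}{4\pi\sinh R}=\frac1{4\pi R}-\frac{\mu}{4\pi}+O(R).\tag{2.4}$$

It describes a surface field of scaling dimension $1+\mu$. Both signs of $\mu$ are allowed if $|\mu|<1$. The constraint at the bulk critical point requires the finite terms in Eq. (2.4) to cancel in the sum over components.

One solution is $\mu=0$ for all components, which is the ordinary transition. For $M=D/2$ there is also a line of solutions, with $G_{-\mu}$ for the easy components and $G_\mu$ for the hard ones. A similar line is known for a defect plane [13, 10].

Fluctuations $\delta s$ about these solutions have the action $-\frac D4\iint\delta s\,B\,\delta s$, with $B=\frac12(G_\mu^2+G_{-\mu}^2)$. On eigenfunctions of $-\nabla^2$ with eigenvalue $1+\omega^2$, this kernel acts as multiplication by

$$\tilde B(\omega)=\frac{4\pi}{\omega}\int_0^\infty B(R)\sinh R\,\sin\omega R\,dR=\frac1{8\omega}\,\frac{\sinh\pi\omega}{\cosh\pi\omega+\cos2\pi\mu}.\tag{2.5}$$

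For $\mu\ge1/2$ the right-hand side is the analytic continuation in $\mu$. The zeros at $\omega=\pm i(\Delta-1)$ give the dimensions $\Delta$ of the surface operators that preserve the symmetry.

At the ordinary point, $\tilde B=\tanh(\pi\omega/2)/8\omega$ and $\Delta=3,5,\ldots$. Thus the constraint removes the isotropic operator $\hat\phi^2$, which would have dimension 2. For $0<\mu<1$ the lowest dimension is $\Delta=2$, which corresponds to motion along the line. There is no relevant operator of this kind.

Anisotropy couples to the traceless part of $\hat\phi_\alpha\hat\phi_\beta$. This tensor has dimension 2 at $D=\infty$, so it is marginal and the $1/D$ correction decides its fate. We write its dimension as $\Delta_T=2\Delta_\phi+\gamma$. The first term is known from Ohno and Okabe [14]:

$$\Delta_\phi=1+\frac2{3D}+O(D^{-2}).\tag{2.6}$$

To find $\gamma$, take the member $\hat\phi_1\hat\phi_2$ of the multiplet. Scaling dimensions are energies conjugate to $\tau$ in the coordinates with metric $\cosh^2\!\varrho\,d\tau^2+d\varrho^2+\sinh^2\!\varrho\,d\chi^2$. Our operator creates two quanta, of different components, in the lowest normalized mode $e^{-\tau}/(\sqrt{2\pi}\cosh\varrho)$. Each contributes $2f$ to $\langle\varphi^2\rangle$, where

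$$f=\frac1{\pi(1+v)},\qquad v=\cosh2\varrho .$$

Integrating out $\delta s$ gives the interaction $\frac1{4D}\iint\varphi^2B^{-1}\varphi^2$. Its self-energy terms are already contained in $2\Delta_\phi$. Exchange and annihilation terms vanish because the two components differ. The direct term remains:

$$\gamma=\frac2D\cdot\frac\pi2\int_1^\infty dv\,f\,B^{-1}f ,\tag{2.7}$$

where $\frac\pi2dv$ is the volume element per unit $\tau$.

The Legendre functions $P_{-1/2+i\lambda}(v)$ are eigenfunctions of the Laplacian with $\omega=2\lambda$, and have the Mehler–Fock measure $\lambda\tanh\pi\lambda\,d\lambda$. The transform of $f$ is $\int_1^\infty fP_{-1/2+i\lambda}\,dv=1/\cosh\pi\lambda$. Parseval's formula, with $1/\tilde B=16\lambda\coth\pi\lambda$, then gives

$$\gamma=\frac{16\pi}D\int_0^\infty\frac{\lambda^2\,d\lambda}{\cosh^2\pi\lambda}=\frac4{3D}.\tag{2.8}$$

Hence weak anisotropy is irrelevant:

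$$y\equiv\Delta_T-2=\frac8{3D}+O(D^{-2}).\tag{2.9}$$

A second derivation, which uses neither Eq. (2.6) nor Eq. (2.8), is given in Sec. 4.

Now write the perturbation as $-\frac12\int d^2r\,U_{\alpha\beta}\hat\phi_\alpha\hat\phi_\beta$. Here $U=u(P-M/D)$ is traceless and $P$ projects on the easy subspace. There are two surface bonds per site, so Eqs. (2.1) and (2.3) give the initial value

$$u_0=4A\eta'_s\,[1+O(\eta'_s,1/D)].\tag{2.10}$$

The isotropic part of the perturbation is irrelevant and affects only the correction in this formula.

Let $e^\ell$ be the running length scale. At second order in $U$, one contraction integrated over a shell gives $\int d^2r/2\pi r^2=d\ell$, and adds $U^2d\ell$ to $U$. The trace of $U^2$ must be dropped, since there is no isotropic operator of dimension 2. The traceless part is $u^2(1-2M/D)(P-M/D)$. Corrections to the contraction from fluctuations of $s$ are of relative order $1/D$. Therefore

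$$\frac{du}{d\ell}=-yu+\Big(1-\frac{2M}D\Big)u^2+O(u^3,u^2/D).\tag{2.11}$$

The same contraction with an external field shifts the dimension of $\hat\phi_\alpha$ to

$$\Delta_\alpha=\Delta_\phi-U_{\alpha\alpha}.\tag{2.12}$$

For fixed $M/D<1/2$, Eq. (2.11) has an unstable fixed point $u^*$, and its solution is

$$\frac1{u(\ell)}=\frac1{u^*}+\Big(\frac1{u_0}-\frac1{u^*}\Big)e^{y\ell},\qquad u^*=\frac8{3(D-2M)}.\tag{2.13}$$

At $u\sim u^*$ the omitted terms are smaller than the retained ones by a factor $1/D$. The fixed point is thus under control.

## 3. Weakly anisotropic films

In this section $M=1$, $D\ge3$ and $u_0<u^*$. We only use the fact that the anisotropy is small at long distances, where it decays as $e^{-y\ell}$. Below $T_c^{\rm bulk}$, define

$$\xi=\frac{(D-2)T}{4\pi\Upsilon},\qquad x=\frac N\xi .\tag{3.1}$$

We consider $1\ll x\ll N$, and the solution will be seen to lie in this range.

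Critical fluctuations stop at the scale $\xi$. Beyond it only the direction $\mathbf n$ of the magnetization remains, with the action

$$S=\frac{D-2}{8\pi\xi}\int d^3r\,(\nabla\mathbf n)^2-w\int_{\rm surfaces}d^2r\;n_1^2 .\tag{3.2}$$

By scaling, $w$ is proportional to $u(\ln\xi)/\xi^2$.

At scales beyond $N$ the film is a two-dimensional sigma model, with some stiffness $K$. To find $K$, integrate out the modes with $1/N<q<1/\xi$. At one loop the stiffness is reduced by $D-2$ times the trace of the propagator of $-\nabla^2$. For free boundaries this trace is

$$\sum_{j\ge0}\frac1{q^2+(\pi j/N)^2}=\frac N{2q}+\frac{N}{2q}(\coth qN-1)+\frac1{2q^2}.\tag{3.3}$$

After integration over $q$, the first term is included in $\Upsilon$, up to a constant. The second gives a constant. The third comes from the surfaces and gives $(\ln x)/4\pi$. Higher loops, and the renormalization of $w$ between the scales $\xi$ and $N$, give corrections that vanish as $x\to\infty$. Thus

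$$K=\frac{D-2}{4\pi}\,[x-\ln x+{\rm const}+o(1)].\tag{3.4}$$

A corresponding logarithm occurs in the Casimir force of isotropic films [3, 5].

The two-dimensional flow equations are [15]

$$\frac{dK}{d\ell}=-\frac{D-2}{2\pi}\Big(1+\frac1{2\pi K}\Big),\qquad\frac{d\ln w}{d\ell}=-\frac D{2\pi K},\tag{3.5}$$

where $w$ is measured per fixed unit of area. For large $K$ they have the invariants

$$\xi_2=NK^{-1/(D-2)}e^{2\pi K/(D-2)},\qquad\bar w=wK^{-D/(D-2)}.$$

The only dimensionless combination is $\bar w\xi_2^2$, so the film orders when it reaches a number that depends only on $D$. Inserting Eq. (3.4) and $w\propto u(\ln\xi)/\xi^2$ gives the equation for the Curie temperature:

$$u(\ln\xi)\;x^{-4/(D-2)}\,e^x=C_D .\tag{3.6}$$

For $N\to\infty$ at fixed anisotropy, $u(\ln\xi)\propto(x/N)^y$. Taking the logarithm of Eq. (3.6) then yields Eq. (1.3), and in particular $x\simeq y\ln N$. With $\xi\simeq\xi_0(1-T/T_c^{\rm bulk})^{-\nu_b}$, the shift is

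$$1-\frac{T_c(N)}{T_c^{\rm bulk}}\simeq\Big(\frac{y\,\xi_0\ln N}{N}\Big)^{1/\nu_b}.\tag{3.7}$$

The strength of the anisotropy has dropped out of the leading term. The ratio $N\Upsilon(T_c)/(T_c\ln N)$ tends to the universal number $(D-2)y/4\pi$, which is $2/3\pi$ for large $D$.

The constant $C_\infty$ can be found exactly, and it connects $A$ with $c_3$. For $D=\infty$ one has $\Upsilon=J(1-\theta/\theta_{c,\rm bulk})$, so that $x=\frac{2\pi N}3(\theta^{-1}-\theta_{c,\rm bulk}^{-1})$. In the scaling limit, Eq. (2.2) reads

$$\int_0^\infty\frac{q\,dq}{2\pi}\Big[G(z,z;q)-\frac1{2q}\Big]=\frac x{4\pi N},\qquad0<z<N.\tag{3.8}$$

Near each surface, $V=-1/4z^2+O(1/z)$ [4]. Let $W(q)$ be the Wronskian of the two solutions that behave as $\sqrt z$ and $\sqrt{N-z}$ at the respective surfaces. Then

$$G_{1N}=\frac AW,\qquad\int_0^NG(z,z;q)\,dz=\frac{\partial\ln W}{\partial q^2},\qquad W\simeq\frac{e^{qN}}\pi\quad(q\to\infty).\tag{3.9}$$

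The last relation follows from $\sqrt zI_0(qz)\simeq e^{qz}/\sqrt{2\pi q}$.

Integrate Eq. (3.8) over $z$, splitting the $q$ integral at a large value $\Lambda$. By Eq. (3.9), the part $q<\Lambda$ tends to $-\ln[\pi W(0)]/4\pi$.

For $q>\Lambda$ only the surface regions contribute. There the bracket in Eq. (3.8) equals $h(qz)/q$, with $h(a)=aI_0(a)K_0(a)-\frac12$. The Mellin transform of $I_0K_0$ gives

$$\int_0^\infty a^\epsilon h(a)\,da=\frac{\Gamma(1+\epsilon/2)^2\,\Gamma(-\frac12-\epsilon/2)}{4\sqrt\pi\,\Gamma(-\epsilon/2)}=\frac\epsilon4+O(\epsilon^2).$$

Thus $\int h\,da=0$ and $\int h\ln a\,da=\frac14$. Each surface therefore contributes

$$\frac1{2\pi}\int_0^\infty\frac{db}b\int_b^\infty h(a)\,da=\frac1{8\pi}.$$

The $O(1/z)$ term of $V$ gives a contribution that vanishes as $\Lambda\to\infty$. Collecting the terms, we have $-\ln[\pi W(0)]+1=x$, that is,

$$G_{1N}(0)=\pi A\,e^{x-1}\tag{3.10}$$

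for all $x$. The same factor $e/\pi$ occurs in the low-temperature asymptotics of the lowest eigenvalue in Ref. [5].

The easy component becomes critical when $4\eta'_s[G_{11}(0)+G_{1N}(0)]=1$. As $\eta'_s\to0$, the lowest symmetric mode dominates and $G_{11}\simeq G_{1N}$. The condition becomes $u_0e^x=e/2\pi$. This is Eq. (1.1), with

$$C_\infty=\frac e{2\pi},\qquad c_3^2=\frac{2\pi A}e .\tag{3.11}$$

The fitted value $c_3\approx1.36$ of Ref. [2] gives $A\approx0.80$.

## 4. Surface phase transition

Let first $M=1$, and approach $T_c^{\rm bulk}$ from above in the half-space. The flow (2.13) stops at the bulk correlation length.

For $u_0<u^*$ the coupling stays small on all scales. It cannot produce an instability, and the transition is the ordinary one.

For $u_0>u^*$ the coupling grows. Once $u\gg1/D$, the $1/D$ terms are negligible and the solution of Ref. [2] applies. The easy component then has a bound state, localized on the scale where $u$ becomes of order one. This two-dimensional Ising mode orders when the bulk correlation length reaches that scale.

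The threshold is therefore $u_0=u^*$. With Eqs. (2.10) and (3.11), this gives Eq. (1.2), and in the uniaxial case

$$\eta'_{s,c}\simeq\frac{4\pi}{3e\,c_3^2\,D}\approx\frac{0.83}D .\tag{4.1}$$

For $M\ge2$ the same fixed point bounds the region of ordinary behaviour. For $M\ge3$ it is a transition within the critical surface only, since surface order above $T_c^{\rm bulk}$ is then not expected.

Setting $u\sim1$ in Eq. (2.13) for $M=1$ gives the surface transition temperature:

$$T_c^{\rm surf}-T_c^{\rm bulk}\propto\Big(1-\frac{\eta'_{s,c}}{\eta'_s}\Big)^{1/\Phi},\qquad\Phi=\nu_by\simeq\frac8{3D}.\tag{4.2}$$

In a film at $T_c^{\rm bulk}$ the flow stops at $\ell=\ln N$ instead. The anisotropy at which $T_c(N)=T_c^{\rm bulk}$ is thus

$$\eta'_{s,c}(N)=\frac{\eta'_{s,c}}{1-(N/N_0)^{-y}},\tag{4.3}$$

where $N_0$ is of order one. For $D\to\infty$ these formulae become $\exp(-1/4A\eta'_s)$ and $1/[4A\ln(N/N_0)]$. These are the laws of Ref. [2], with their amplitudes now fixed by $c_3$.

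At the fixed point, surface correlations decay as $r^{-1-\eta_\parallel}$, with $\eta_\parallel=2\Delta_\alpha-1$. Equations (2.6), (2.12) and (2.13) give

$$\eta_\parallel^{\rm easy,\,hard}=1-\frac4{3D}\mp\frac8{3(D-2M)}+O(D^{-2}).\tag{4.4}$$

For $M=1$ the easy exponent is $1-4/D$. Its surface susceptibility therefore diverges with $\gamma_{11}\simeq4/D$.

As $M$ approaches $D/2$, the fixed point leaves the weak-coupling region. Let now $k=D-2M$ be fixed as $D\to\infty$. The system then drifts slowly along the line of solutions found in Sec. 2. As in Ref. [10], the drift can be read off from the potential: $s=\mu^2$ becomes a slow function of $\ell=\ln z$.

We obtain this function from $\delta\Gamma/\delta s=0$, where $\Gamma$ is the effective action. The term of order $D$ vanishes on the line, and there are three terms of order one.

The first comes from the unequal numbers of easy and hard components. By Eq. (2.4), it is

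$$\frac12\Big[M\frac\mu{4\pi}-(D-M)\frac\mu{4\pi}\Big]=-\frac{k\mu}{8\pi}.\tag{4.5}$$

The second comes from the fluctuation term $\frac12{\rm Tr}\ln B$. The density of modes in hyperbolic space is $\omega^2d\omega/2\pi^2$. Equation (2.5) and $\partial_s=(2\mu)^{-1}\partial_\mu$ give

$$\frac12\int_0^\infty\frac{\omega^2d\omega}{2\pi^2}\,\partial_s\ln\tilde B=\frac{\sin2\pi\mu}{4\pi\mu}\int_0^\infty\frac{\omega^2\,d\omega}{\cosh\pi\omega+\cos2\pi\mu}=\frac{1-4\mu^2}{6\pi}.\tag{4.6}$$

Here we used $\int_0^\infty a^2da/(\cosh a+\cos b)=b(\pi^2-b^2)/(3\sin b)$. The integral converges at large $\omega$, and the result is continued analytically to $\mu\ge1/2$.

The third is the linear response $-\frac D2B\,\delta s$ to the slow variation $\delta s=(ds/d\ell)\ln z$. The power $z^p$ is an eigenfunction of the Laplacian with $\omega=i(1-p)$, so that

$$B\,z^p=\frac{\sin\pi p}{8(1-p)(\cos2\pi\mu-\cos\pi p)}\,z^p .\tag{4.7}$$

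The continuation of this formula to small $p$ omits a contribution from the immediate vicinity of the surface, proportional to $z^{2\mu}$. This contribution does not change $s$ at large $z$, because $1/\tilde B$ vanishes at $p=2\mu$. Differentiating Eq. (4.7) at $p=0$ gives $B\ln z=-\pi/(16\sin^2\pi\mu)$. The third term is therefore

$$\frac{\pi D\mu}{16\sin^2\pi\mu}\,\frac{d\mu}{d\ell}.\tag{4.8}$$

Since $d\mu/d\ell=O(1/D)$, higher derivatives contribute only at the next order.

Setting the sum of Eqs. (4.5), (4.6) and (4.8) to zero, we obtain

$$\frac{d\mu}{d\ell}=\frac8{3D}\,\frac{\sin^2\pi\mu}{\pi^2\mu}\Big[4\mu^2+\frac34(D-2M)\mu-1\Big].\tag{4.9}$$

This equation can be checked in three ways.

(i) For small $\mu$, the difference between the hard and easy dimensions is $u=2\mu$, and Eq. (4.9) becomes $du/d\ell=-8u/3D+(k/D)u^2$. Both coefficients of Eq. (2.11) are recovered. Since $y$ does not depend on $M$, this is the second derivation of Eq. (2.9).

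(ii) For $k=0$, Eq. (4.9) has the form found diagrammatically for a defect plane in Ref. [10], with $D$ equal to twice the number of components there. This is as it should be. The even and odd fields of that problem play the roles of our easy and hard components, and its additional odd potential has the kernel $G_\mu G_{-\mu}$, which does not depend on $\mu$.

(iii) For $\mu\to1$ the surface is nearly ordered. Reference [9] describes an isotropic surface in this limit by a sigma model with coupling $g$, which obeys $dg/d\ell=-ag^2$. At large $D$, $a=D/4\pi-(D-2)/2\pi$, where the first term comes from the bulk and the second from the surface modes. With only $M$ components free at the surface, $a=D/4\pi-(M-2)/2\pi=(k+4)/4\pi$. The dimension of the surface spin is $1-\mu=(M-1)g/4\pi$. Hence, to leading order,

$$\frac{d(1-\mu)}{d\ell}=-\frac{2(k+4)}D(1-\mu)^2 ,\tag{4.10}$$

which is exactly the limit of Eq. (4.9).

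The bracket in Eq. (4.9) is convex. It equals $-1$ at $\mu=0$ and $\frac34(k+4)$ at $\mu=1$. For $k>-4$ there is therefore exactly one fixed point inside the interval. Its position and relevant exponent are

$$\mu_*=\frac{\sqrt{9k^2+256}-3k}{32},\qquad y_*=\frac8{3D}\Big(\frac{\sin\pi\mu_*}{\pi\mu_*}\Big)^2(1+4\mu_*^2).\tag{4.11}$$

At this point $\eta_\parallel^{\rm easy,\,hard}=1\mp2\mu_*$ to leading order. For $k\gg1$ one has $2\mu_*\to u^*$ and $y_*\to y$, so the two regimes join.

Beyond $\mu_*$ the flow runs to $\mu=1$. By Eq. (4.10), the easy correlations then decay as $(\ln r)^{-D/(k+4)}$. Thus anisotropy restores the logarithmic surface phase of Ref. [9], which the isotropic model loses at large $D$.

For $k<-4$ the whole line flows to the ordinary point. The borderline case $M=D/2+2$ requires the next order in $1/D$.

## 5. Discussion

The vanishing threshold of Ref. [2] is special to $D=\infty$. At large finite $D$ the threshold is given by Eq. (1.2), and $\eta'_{s,c}(N)$ follows $1/\ln N$ only for $\ln N\ll3D/8$.

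A thick uniaxial film then has three regimes. Above the threshold it orders through its surfaces. At the threshold $u$ does not run, $x$ is constant, and the finite-size scaling law $N^{-1/\nu_b}$ holds. Below the threshold that law acquires the logarithm of Eq. (3.7).

Reference [2] inferred the possibility of a threshold from the finiteness of the surface susceptibility. The two criteria differ. For $d$ close to 3 one has $2\Delta_\phi=2(d-2)+4/3D$, which must be compared with $d-1$. The susceptibility therefore diverges for $d<3-4/3D$. The threshold is controlled by $\Delta_T$, and survives down to $d=3-8/3D$.

The coefficient $8/3$ and the relation between $A$ and $c_3$ are exact within the expansion. The number $0.83$ inherits the uncertainty of the fit in Ref. [2], and Eq. (4.1) should not be used quantitatively at $D=3$.

Equations (1.3) and (3.7) do apply to the Heisenberg film if $y>0$, which for $D=3$ is an assumption. It is supported by the Monte Carlo value $\Delta_\phi=1.187(2)$ [16], since $y=2\Delta_\phi-2+\gamma$ and $\gamma$ is positive at leading order. A simulation of the traceless surface operator would give $y$, and with it the amplitude of the Curie-temperature shift.
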